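# Convergence to the CRT for phylogenetic networks with gradual reproductive isolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random phylogenetic network in which lineages accumulate colors and hybridize at a rate that depends on the number of colors by which they differ. Bienvenu and Duchamps proved that, when only identical lineages can hybridize, the size-conditioned network converges to the Brownian continuum random tree. They asked what happens when the rate decreases gradually. We prove the same convergence for every rate function of finite range, at and near criticality. When differences eventually turn into complete barriers, we prove it near criticality for every bounded rate function, and for all values of the parameters if that function is positive and eventually constant. The last statement contains the theorem of Bienvenu and Duchamps. We also show that the convergence fails when there are no barriers and the rate decays too slowly.

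## 1 Introduction

### 1.1 Biological context

The ability of two lineages to hybridize fades as they diverge. Simulators of phylogenetic networks account for this by letting the success of hybridization depend on genetic distance [9]. Similarly, in models of protracted speciation a new species becomes fully isolated only after a random delay [6, 10].

Rigorous results on the geometry of random networks have required more rigid models. Stufler [14] showed that uniform level-$k$ networks converge to Aldous' Brownian continuum random tree, or CRT [2]. Bienvenu and Duchamps [3] obtained the same limit for a branching process with coalescence, in which a single mutation suffices to isolate a lineage. This all-or-nothing rule makes the genealogy of the colors a Galton–Watson tree, and their proof depends on it. In [3, Section 1.3] they propose to give each lineage several colors, with a hybridization rate that decreases with the number of colors that differ. They point out that the Galton–Watson structure is then lost, and leave open whether the geometry stays the same. This is the question that we address.

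### 1.2 Setting and main results

Fix $\alpha,\mu>0$, $p\in[0,1]$, $\kappa\ge0$ and a bounded function $\varphi\colon\{0,1,\dots\}\to[0,\infty)$ with $\varphi(0)>0$. Each lineage carries a finite set of colors. Initially there is one lineage with one color, and the dynamics are as follows.

- Each lineage splits at rate $1$ into two lineages with the same colors.
- Each lineage dies at rate $\alpha$.
- Each lineage mutates at rate $\mu$, adding a new color to its set. With probability $p$ this color is a *barrier* from the start. Otherwise it becomes one, permanently, at rate $\kappa$.
- Two lineages whose sets differ by $d$ colors, none of them a barrier, merge at rate $2\varphi(d)$. The hybrid takes the set of a uniformly chosen parent. Lineages that differ by a barrier do not merge.

We consider two settings. In the **finite-range** setting, $p=\kappa=0$ and $\varphi(d)=0$ for all $d>R$, where $R\ge1$ is arbitrary. This is a version of the model proposed in [3]. In the **protracted** setting, $\kappa>0$. The model actually studied in [3] is the protracted one with $p=1$ and $\varphi\equiv\beta$.

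Gluing the lineages at splits and mergers gives a network, which we root at its initial point $r$ and equip with the shortest-path metric $d_{\mathscr G}$ and the length measure $\lambda_{\mathscr G}$. Let $\mathscr G_n$ be this network conditioned on having $n$ colors, and let $|\mathscr G_n|$ be its total length. With the other parameters fixed, we call $\alpha$ *critical* if the process dies out almost surely and the expected number of colors is infinite.

Our main result, Theorem 4.1, states that for some constant $C>0$,
$$
\Big(\mathscr G_n,\ r,\ \tfrac{C}{\sqrt n}\,d_{\mathscr G_n},\ \tfrac1{|\mathscr G_n|}\lambda_{\mathscr G_n}\Big)
$$
converges in distribution to the CRT, for the rooted Gromov–Hausdorff–Prokhorov topology, in each of the following cases.

**(A)** The setting is protracted, $\varphi$ is positive and eventually constant, and $\alpha,\mu,p$ are arbitrary.

**(B)** The setting is finite-range or protracted, $\varphi$ and $\mu$ are arbitrary, and $\alpha$ belongs to a certain open set containing every critical value.

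A critical value always exists (Proposition 3.5). Case (A) contains the main theorem of [3] in its whole range of parameters. Neither case requires $\varphi$ to be small or monotone.

In Section 2 we cut the network at the points where a lineage can no longer interact with any other. The resulting pieces form a Galton–Watson tree. The difficulty is that each piece is itself an interacting branching system with infinitely many possible states, so it could have heavy tails after the tilting imposed by the conditioning. Section 3 rules this out, by a different argument in each case. Section 4 proves the convergence.

### 1.3 Comments and perspectives

The passage from a tree of small pieces to the CRT follows the approach of [14] and [3], and uses a theorem of Broutin and Marckert [4]. Lemma 2.2 is a standard argument about finite positive systems, as in the Drmota–Lalley–Woods theorem [7, Section VII.6]. For finitely many types, critical tiltings and scaling limits are studied in [12] and [1]. Horton and Powell [8] treat critical branching Markov processes with general types, conditioned to be tall. The new ingredients here are Lemmas 3.2 and 3.4, which reduce our interacting system to finitely many types.

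One would like the theorem to hold for every decreasing $\varphi$ and all parameters. This is false: Proposition 4.2 gives a counterexample whenever $p=\kappa=0$ and $\sqrt d\,\varphi(d)\to\infty$. We do not settle the finite-range setting far from criticality, nor rapidly decaying functions of infinite range without barriers. Our proofs also use the rule that a hybrid inherits the colors of a single parent.

## 2 Clusters and regeneration

### 2.1 The branching process of clusters

The colors form a rooted tree, and each lineage sits at the vertex given by its most recent color. We identify a color with the edge to its parent, so that the number $d(x,y)$ of colors by which two lineages differ is their distance in this tree. A merger amounts to the removal of one lineage, which we say is *absorbed* by the other. The lineage $x$ is absorbed at rate $J_x=\sum_y\varphi(d(x,y))$, where $y$ runs over the other lineages not separated from $x$ by a barrier.

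We partition the living lineages into *clusters*. In the finite-range setting, these are the connected components for the relation $d(x,y)\le R$. In the protracted setting, they are the classes of lineages not separated by a barrier. Descendants of two coexisting lineages are at least as far apart as these lineages were, and barriers are permanent. Hence distinct clusters evolve independently and never meet again.

The *span* of a set $S$ of lineages is the smallest subtree containing their vertices. Let $k(S)$ be the number of lineages and $w(S)$ the number of edges of the span. The *type* of a cluster is its span together with the number of lineages at each vertex, up to isomorphism. Let $\mathbb S$ be the set of types that can occur, and $\bullet$ the type of a single lineage. Only finitely many types have a given value of $k+w$. We ignore colors that become barriers outside the spans, since they have no effect. A cluster $S$ then jumps at rate
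$$
q(S)=(1+\alpha+\mu)\,k(S)+\sum_{x\in S}J_x+\kappa\, w(S).
$$

We extend functions on $\mathbb S$ to populations by taking the product over clusters, the empty product being $1$. For $z>0$, set
$$
\mathcal L_zV(S)=\sum_{S\to\eta}\mathrm{rate}(S\to\eta)\;z^{\mathbf 1\{\text{mutation}\}}\,V(\eta)-q(S)V(S).
$$
Write $N$ for the number of mutations and $L$ for the total length of the lineages, and let
$$
h_z(S)=\mathbb E_S\big[z^N;\ \text{extinction}\big].
$$
Every type occurs with positive probability in a finite realization started from $\bullet$. So if $h_z(\bullet)<\infty$, then $h_z$ is finite everywhere, and $\mathcal L_zh_z=0$ by the Markov property.

For $F\subset\mathbb S$, the *$F$-process* started from $S$ is obtained by performing the first jump of $S$, and from then on freezing each cluster as soon as its type belongs to $F$. It is *finite* if no unfrozen cluster remains after finitely many jumps. With $N$ and $L$ computed in this process, let
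$$
\Phi^F_S(z,\lambda,y)=\mathbb E_S\Big[z^Ne^{\lambda L}\prod_{S'\text{ frozen}}y(S');\ \text{finite}\Big].
$$
By the branching property, $h_z(S)=\Phi_S^F(z,0,h_z)$. Moreover, $h_z|_F$ is the increasing limit of the iterates of $y\mapsto\Phi^F(z,0,y)$ started from $0$. It is therefore the least nonnegative solution of $y\ge\Phi^F(z,0,y)$.

**Lemma 2.1.** *Let $V\colon\mathbb S\to(0,\infty)$ satisfy $V\ge y$ on $F$ and $\mathcal L_zV+\lambda kV\le0$ outside $F$. Then $\Phi_S^F(z,\lambda,y)\le V(S)$ for all $S\notin F$.*

*Proof.* Multiply $z^{N_t}e^{\lambda L_t}$ by the product of $V$ over all clusters, frozen or not. This is a nonnegative local supermartingale, and Fatou's lemma gives the bound. ∎

### 2.2 Blobs and critical tilts

A *blob* is the network generated by the $\{\bullet\}$-process started from $\bullet$. Its *exits* are the frozen lineages, and $M$ denotes their number. The descendants of each exit form an independent copy of the whole network, attached to the rest only at that exit. The network is thus a Galton–Watson tree of blobs. Let
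$$
\Gamma(z,u,\lambda)=\mathbb E\big[z^Nu^Me^{\lambda L};\ \text{the blob is finite}\big].
$$

A death, a mutation, and a split followed by a death give
$$
(M,N)=(0,0),\quad(1,1),\quad(1,0), \tag{1}
$$
respectively. The event $M=2$ also has positive probability, since two sister lineages can be separated by a barrier or by $R+1$ mutations.

We call the model *tiltable* if there exist $z,u>0$ such that $\Gamma$ is finite near $(z,u,0)$ and
$$
\Gamma(z,u,0)=u,\qquad\partial_u\Gamma(z,u,0)=1. \tag{2}
$$

**Lemma 2.2.** *Suppose that $u=h_z(\bullet)<\infty$. Suppose also that, for some finite set $F\ni\bullet$, the functions $\Phi^F_S$, $S\in F$, are finite near $(z,0,h_z|_F)$. Then $\Gamma$ is finite near $(z,u,0)$.*

*Proof.* Write $\Phi=\Phi^F$ and $h=h_z|_F$. The map $\Phi$ is smooth near $(z,0,h)$. Let $\Lambda$ be its Jacobian matrix in $y$ at that point. This nonnegative matrix is irreducible, because every type can be reached from $\bullet$ and can lead to $\bullet$.

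The spectral radius of $\Lambda$ is at most $1$. Otherwise, a Perron vector $v>0$ would give $\Phi(z,0,h-\delta v)\le h-\delta v$ for small $\delta>0$, contradicting the minimality of $h$. Consequently the matrix $\Lambda'$ obtained by deleting the row and column of $\bullet$ has spectral radius less than $1$, and $v=(I-\Lambda')^{-1}\mathbf 1$ satisfies $\Lambda'v<v$.

For small $\delta>0$, the vector $y=h|_{F\setminus\{\bullet\}}+\delta v$ therefore satisfies
$$
\Phi_S\big(z',\lambda,(u',y)\big)<y(S),\qquad S\in F\setminus\{\bullet\},
$$
at $(z',u',\lambda)=(z,u,0)$, and hence in a neighborhood of that point. By iteration, $\Phi_S^{\{\bullet\}}(z',\lambda,u')\le y(S)$ for these $S$. It follows that $\Gamma(z',u',\lambda)\le\Phi_\bullet(z',\lambda,(u',y))<\infty$. ∎

## 3 Control of the large clusters

### 3.1 Protracted isolation

In this subsection we are in case (A). Choose $R\ge1$ such that $\varphi$ is constant on $[R,\infty)$, and set $\beta=\min\varphi>0$. Fix $z$ with $u=h_z(\bullet)<\infty$, and write $h=h_z$. Every nonempty subset of a cluster has a type in $\mathbb S$.

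The *segments* of a type $G$ are the maximal paths of its span whose interior vertices are unoccupied and of degree $2$. There are at most $2k(G)$ of them. Let $\bar G\in\mathbb S$ be obtained by shortening to length $R$ every segment longer than $R$, and write $\bar w(G)=w(\bar G)\le2Rk(G)$. This operation does not change the merging rates.

**Lemma 3.1.** *For every type $G$, we have $h(G)\le2^{\,w(G)-\bar w(G)}\,h(\bar G)$.*

*Proof.* Shorten one segment from length $\ell>R$ to length $\ell-1$. Its interior is never occupied and never acquires a branch. The two processes therefore differ only through the first time at which the segment contains a barrier. This time is exponential, with rate $\kappa\ell$ in one process and $\kappa(\ell-1)$ in the other. The ratio of the two densities is at most $\ell/(\ell-1)\le2$. Iterating proves the lemma. ∎

The next lemma is the main estimate. The difficulty is that a large cluster may release many sizeable clusters, whose values under $h$ are unknown. We keep track of their ancestors as blocks, and use the equation $\mathcal L_zh=0$ to cancel the unknown quantities. Competition between different blocks then pays for the errors.

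**Lemma 3.2.** *There exists $A\ge1$ such that $h(S)\le A^{k(S)}4^{w(S)}$ for all $S\in\mathbb S$.*

*Proof.* **Construction of a supersolution.** Set
$$
C_0=4+4u+2\mu z,\qquad\gamma=4C_0/\beta,\qquad B=1+\alpha+\mu+\max\varphi+2R\kappa .
$$
Choose integers $K_0\ge2(C_0+6R\gamma B)/\beta$ and $K\ge\max(4K_0,6R\gamma)$, and let $m_*=K-K_0$. For a type $G$ with $m\le K$ lineages, define
$$
\theta(G)=\exp\Big(\frac\gamma K\big(3R\min(m,m_*)-(m-m_*)^+-\bar w(G)\big)\Big),
\qquad
\omega(G)=2^{-m-\bar w(G)}\,\theta(G)\,h(\bar G).
$$
Since $\bar w(G)\le2Rm$ and $K\ge4K_0$, we have $\theta\ge1$. We also have $\theta(\bullet)\le2$ and
$$
\beta(m-1)\le q(\bar G)/m\le Bm. \tag{3}
$$
Let $\varrho(G)=e^{3R\gamma/K}$ if $m<m_*$, and $\varrho(G)=e^{-\gamma/K}$ otherwise. Increasing either $m$ or $\bar w$ by one multiplies $\theta$ by at most $\varrho(G)$.

A *packing* of a cluster $S$ is a possibly empty family $\mathcal P$ of disjoint nonempty subsets of $S$, called *blocks*, subject to two conditions. Each block has at most $K$ lineages, and the spans of the blocks with at least two lineages are vertex-disjoint. Lineages in no block are called *free*. Writing $k=k(S)$ and $w=w(S)$, set
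$$
W(\mathcal P)=2^{k+w}\prod_{G\in\mathcal P}\omega(G),\qquad V(S)=\sum_{\mathcal P}W(\mathcal P).
$$

If $k\le K$, the packing $\{S\}$ and Lemma 3.1 give $V(S)\ge h(S)$.

A packing is determined by the status of each lineage (free, alone in its block, or in a larger block) and by the set of edges covered by the spans of its blocks. There are thus at most $3^k2^w$ packings. Since $\omega$ takes finitely many values, $V(S)\le A^k4^w$ for some $A\ge1$. By Lemma 2.1 with $F=\{k\le K\}$, it remains to prove that $\mathcal L_zV(S)\le0$ when $k>K$.

**Effect of a transition.** For a transition $S\to\eta$, a term of $V(\eta)$ is a choice of a packing for each cluster of $\eta$. We assign each such term to a packing $\mathcal P$ of $S$, and call its weight divided by $W(\mathcal P)$ its *ratio*. Let $Q(\mathcal P)$ be the sum of the ratios of all terms assigned to $\mathcal P$, each multiplied by the rate of its transition, and also by $z$ for a mutation. It suffices to show that $Q(\mathcal P)\le q(S)$.

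- *Removal of $x$.* A packing of $S\setminus\{x\}$ is a packing of $S$ in which $x$ is free. The ratio is at most $1/2$.

- *An edge becomes a barrier.* Packings of the two new clusters together form a packing of $S$ in which no block has this edge in its span. The ratio is at most $1$. Given $\mathcal P$, there are at most $w-\sum_{G\in\mathcal P}\bar w(G)$ such edges.

- *Splitting of $x$.* If both copies are in the same block, identify them. The ratio is then at most $\varrho(G)\,h(\bar G+x)/h(\bar G)$, where $G$ is the resulting block and $\bar G+x$ denotes $\bar G$ with $x$ duplicated.

  Otherwise, by vertex-disjointness, one of the copies is free or alone in its block. Delete it, and let the other copy play the role of $x$. The ratio is $2$ or $\theta(\bullet)u$, respectively. Given $\mathcal P$ and $x$, these last terms contribute at most $2(2+2u)$.

- *Mutation of $x$.* Keep the same blocks, which form a packing of $S$. If the new color is a barrier, the ratio is at most $1$. Suppose that it is not. The ratio is $2$ if $x$ is free or alone in its block. It is also $2$ if $x$ is alone at a leaf of the span of its block, at the end of a segment of length at least $R$.

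  In the remaining case, $x$ lies in a block $G$ whose value of $\bar w$ increases by one. The shortened type of the new block is then $\bar G^x$, the type obtained from $\bar G$ when $x$ mutates. The ratio is at most $\varrho(G)\,h(\bar G^x)/h(\bar G)$.

Dropping nonnegative terms from the equation $\mathcal L_zh(\bar G)=0$ gives
$$
\sum_{x\in G}h(\bar G+x)+\mu(1-p)z\sum_{x\in G}h(\bar G^x)\le q(\bar G)\,h(\bar G).
$$
Therefore
$$
Q(\mathcal P)\le C_0k+\sum_{G\in\mathcal P}\varrho(G)\,q(\bar G)+\frac12\sum_{x\text{ free}}(\alpha+J_x)+\kappa\Big(w-\sum_{G\in\mathcal P}\bar w(G)\Big).
$$

**Conclusion.** Let $m(x)$ be the size of the block of $x$, with $m(x)=1$ if $x$ is free. When we subtract $q(S)$, the rates $q(\bar G)$ account for the pairs of lineages within blocks. Every other ordered pair leaves a negative contribution of at least $\beta/2$ in absolute value. Hence
$$
Q(\mathcal P)-q(S)\le C_0k+\sum_{G\in\mathcal P}\big(\varrho(G)-1\big)q(\bar G)-\frac\beta2\sum_{x\in S}\big(k-m(x)\big).
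$$
Share the term of each block equally among its lineages, and use (3).

- A free lineage contributes $C_0-\beta(k-1)/2\le0$.
- A lineage in a block of size $m<m_*$ contributes at most $C_0+6R\gamma B-\beta K_0/2\le0$.
- A lineage in a block of size $m\ge m_*$ contributes at most $C_0-\frac{\gamma}{2K}\beta(m-1)\le C_0-\gamma\beta/4=0$.

Thus $Q(\mathcal P)\le q(S)$, which completes the proof. ∎

**Proposition 3.3.** *In case (A), the model is tiltable.*

*Proof.* Let $U(z)=h_z(\bullet)$, which is the least solution of $u\ge\Gamma(z,u,0)$. If $z\ge1$ and $U(z)<\infty$, the equation $U=\Gamma(z,U,0)$ gives
$$
U\ge\mathbb P(M=2)\,U^2\qquad\text{and}\qquad U\ge\mathbb P(M=N=1)\,zU,
$$
where only finite blobs are counted. Since $U(1)\le1$, the number $z_c=\sup\{z:U(z)<\infty\}$ lies in $[1,\infty)$. By monotone convergence, $u_c=U(z_c)$ is finite.

Apply Lemma 3.2 at $z_c$, and let $\tilde V=(2A)^k8^w\ge2h_{z_c}$. Then
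$$
\frac{\mathcal L_{2z_c}\tilde V}{\tilde V}+k\le(2A+16\mu z_c+1)\,k-\frac\beta2k(k-1)-\frac\kappa2w .
$$
The right-hand side is negative outside a finite set $F\ni\bullet$. By Lemma 2.1, $\Phi_S^F(2z_c,1,2h_{z_c})<\infty$ for $S\notin F$. Conditioning on the first jump gives the same for $S\in F$, because $q(S)>k(S)$. Lemma 2.2 now shows that $\Gamma$ is finite near $(z_c,u_c,0)$.

If $\partial_u\Gamma(z_c,u_c,0)>1$, then $\Gamma(z_c,u,0)<u$ for some $u<u_c$, contradicting minimality. If this derivative is less than $1$, then $\Gamma(z,u,0)<u$ for some $u>u_c$ and $z>z_c$, contradicting the definition of $z_c$. Hence (2) holds. ∎

### 3.2 The neighborhood of criticality

We now allow either setting and an arbitrary $\varphi$. The lineages of a large cluster need no longer compete with one another. We use instead the fact that a cluster cannot stay connected for long.

**Lemma 3.4.** *For every $\alpha\ge0$, there are a finite set $F\ni\bullet$ and $\varepsilon>0$ such that, from any starting type, the $F$-process is almost surely finite and $\mathbb E[e^{\varepsilon L}]<\infty$.*

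*Proof.* **Domination.** Consider a population $\eta$. From each of its lineages, start an independent *copy*: a process with the same rates of splitting, death and mutation, in which two lineages merge only when they sit at the same vertex, at rate $2\varphi(0)$. This is the process of [3]. In it, the mean number of children of a color is
$$
\bar m=\mu\sum_{j\ge1}\prod_{i=1}^j\frac1{\alpha+\mu+(i-1)\varphi(0)}<\infty,
$$
and the mean length of a color is $\bar m/\mu$ [3, Section 2.2].

We can couple the processes so that, at every vertex, the number $X$ of true lineages is at most the total number $\tilde X$ of lineages of the copies. To do so, match each true lineage with a lineage of a copy at the same vertex, let matched lineages split and mutate together, and rematch after each event. When $X=\tilde X$, the true rate of removal by death or absorption is at least that of the copies. Each such removal in a copy can then be accompanied by a true one. Colors become barriers at the same times in both processes.

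**Attached lineages.** Measure depth in each copy from its starting vertex. Set $b=R$ in the finite-range setting and $b=1$ in the protracted one. The *layer* of a color $c$ consists of the lineages of the copy that sit at $c$ or at most $b-1$ generations below it. Let $s(c)$ be the creation time of $c$. Let $H(c)$ be the time elapsed from $s(c)$ until the layer of $c$ dies out (finite-range setting), or until $c$ becomes a barrier (protracted setting). In both settings $H(c)<\infty$ almost surely.

Call a lineage of a copy *attached* at time $t$ if $H(c)>t-s(c)$ for each of its colors $c$ of depth $b,2b,\dots$. Let $Y_t$ be the number of attached lineages in one copy. We claim that
$$
\mathbb E[Y_t]\longrightarrow0\qquad\text{as }t\to\infty. \tag{4}
$$

Let $f(v)$ be the expected size of a layer at age $v$. Then $\int_0^\infty f=(\bar m+\dots+\bar m^b)/\mu<\infty$, and $f(v)\le e^{v-s}f(s)$ for $s\le v$. So $f$ is bounded and tends to $0$.

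Let $\xi$ be the point process of the creation times of the colors $b$ generations below a color created at time $0$. Its total mass $|\xi|$ has mean $\bar m^b$. Let $g(v)$ be the expected number of lineages descending from that color at time $v$ that satisfy the attachment condition at this color and at every $b$-th generation below it. Then $g(v)\le e^v$, and the branching property of the copy gives
$$
g(v)\le f(v)+\mathbb E\big[|\xi|\,\mathbf 1_{\{H>v\}}\big]\sup_{[0,v]}g .
$$
The expectation tends to $0$. It follows first that $g$ is bounded, and then that $g(v)\to0$. Finally,
$$
\mathbb E[Y_t]=f(t)+\mathbb E\int_{[0,t]}g(t-s)\,\xi(ds),
$$
so (4) follows by dominated convergence.

**Contraction.** Suppose that a true cluster at time $t$ has lineages both inside and outside the progeny of a color $c$ of positive depth. Then $H(c)>t-s(c)$. In the protracted setting this is because $c$ is not yet a barrier. In the finite-range setting, some step of length at most $R$ within the cluster crosses the edge $c$, so the layer of $c$ is alive.

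Hence every true lineage either is matched with an attached lineage, or has its whole cluster inside the progeny of a single color of depth $1$. In the latter case the cluster lies in one copy and satisfies $k+w\le Z_t+N_t$, where $Z_t$ and $N_t$ are the size and the number of mutations of that copy.

Let $F=\{k+w\le K\}$. The number of true lineages in clusters outside $F$ at time $t$ is thus at most a sum of $|\eta|$ independent copies of
$$
Y'=Y_t+Z_t\,\mathbf 1_{\{Z_t+N_t>K\}}.
$$
Let $L'$ be the length of one copy up to time $t$. By (4), we can choose $t$, then $K$, then $a>0$, so that $\mathbb E[Y'+aL']\le1/2$. This variable is bounded by a multiple of the size of a Yule process at time $t$, so it has exponential moments. Hence $\mathbb E[e^{\delta(Y'+aL')}]\le e^\delta$ for some $\delta>0$.

Now freeze the clusters in $F$ only at the times $t,2t,\dots$, and let $Y^{(j)}$ be the number of unfrozen lineages at time $jt$. We have shown that $\exp(\delta Y^{(j)}+\delta aL_{jt})$ is a supermartingale. Thus $\mathbb E[e^{\delta aL}]\le e^{\delta|\eta|}$. Freezing the clusters as soon as they enter $F$ can only decrease $L$. For starting types in $F$, condition on the first jump. Finally, $L<\infty$ implies that the process is finite. ∎

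We will use two consequences of an exponential moment for $L$.

First, the numbers of splits, mutations and deaths have compensators $L$, $\mu L$ and $\alpha L$. If a counting process $\mathcal N$ has compensator $cL$, its exponential martingale and the Cauchy–Schwarz inequality give
$$
\mathbb E[e^{s\mathcal N}]^2\le\mathbb E\big[e^{(e^{2s}-1)cL}\big].
$$
So these numbers have exponential moments. The same holds for the number of frozen clusters, which is at most the initial number of lineages plus the number of splits.

Second, let $D$ be the number of deaths, mergers excluded. On finite realizations, the law with death rate $\alpha$ has density
$$
(\alpha/\alpha_0)^D\,e^{-(\alpha-\alpha_0)L} \tag{5}
$$
with respect to the law with death rate $\alpha_0$. For $\alpha$ near $\alpha_0>0$, the density process is dominated by an integrable variable. Almost sure finiteness and exponential moments therefore persist near $\alpha_0$.

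**Proposition 3.5.** *In either setting, a critical value of $\alpha$ exists. The model is tiltable for all $\alpha$ in a neighborhood of any critical value.*

*Proof.* Let $\alpha_0$ be critical, so that $h_1\equiv1$. By Lemmas 3.4 and 2.2, $\Gamma$ is finite near $(1,1,0)$. The tree of blobs is almost surely finite and has infinite expected size, so $\mathbb E[M]=1$. Thus (2) holds at $(z,u)=(1,1)$.

By (5), $\Gamma$ is finite and smooth in $(z,u,\lambda,\alpha)$ near $(1,1,0,\alpha_0)$. At that point, the Jacobian determinant of $(\Gamma-u,\partial_u\Gamma-1)$ with respect to $(z,u)$ equals $\mathbb E[N]\,\mathbb E[M(M-1)]>0$. The implicit function theorem gives a solution of (2) near $(1,1)$ for every $\alpha$ near $\alpha_0$.

We turn to existence. Take any $\alpha_0>0$ and the set $F$ of Lemma 3.4. For $\alpha$ near $\alpha_0$, iterating the $F$-process gives an irreducible Galton–Watson process with finitely many types. By (5), its mean matrix $\Lambda(\alpha)$ is continuous in $\alpha$. Survival is possible if and only if the spectral radius exceeds $1$, and the expected number of colors is finite if and only if it is less than $1$. These two properties therefore define disjoint open subsets of $(0,\infty)$. The second contains $(1,\infty)$. By connectedness, it suffices to show that the first is nonempty.

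Take the set $F$ given by Lemma 3.4 for $\alpha=0$. Without deaths, every individual of the multitype process has at least one child, and every type can produce two separate clusters. So, for some $j$, all row sums of $\Lambda(0)^j$ exceed $1$. Restricting to realizations without deaths, which have density $e^{-\alpha L}$, gives $\liminf_{\alpha\to0}\Lambda(\alpha)\ge\Lambda(0)$ entrywise. Hence the process survives with positive probability for small $\alpha>0$. ∎

## 4 Convergence to the CRT

### 4.1 Conditioning on the number of colors

Suppose that the model is tiltable. Define a law $\hat{\mathbb P}$ on finite blobs by the density $z^Nu^{M-1}$. By (2), this is a probability measure and $\hat{\mathbb E}[M]=1$. Under $\hat{\mathbb P}$, the variables $M$, $N$ and $L$ have exponential moments. Set
$$
\sigma^2=\widehat{\mathrm{Var}}(M),\qquad\nu=\hat{\mathbb E}[N],\qquad\tau=\hat{\mathbb E}\Big[\sum_{i=1}^Mt_i\Big],
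$$
where $t_i\le L$ is the time from the start of the blob to its $i$-th exit. These three constants are positive and finite.

Let $E_n$ be the event that the tree of blobs is finite and has $n-1$ mutations in total. On $E_n$, the product of the densities of all blobs is the constant $z^{n-1}/u$. So $\mathscr G_n$ has the law of the network built from $\hat{\mathbb P}$-blobs, conditioned on $E_n$.

In depth-first order, these blobs are the first terms of an i.i.d. sequence with data $(M_i,N_i,L_i)$. The cycle lemma [5] gives, for $m=\lfloor n/\nu\rfloor$,
$$
\hat{\mathbb P}(E_n)\ge\frac1m\,\hat{\mathbb P}\Big(\sum_{i\le m}M_i=m-1,\ \sum_{i\le m}N_i=n-1\Big).
$$
By (1), the differences of the values of $(M,N)$ generate $\mathbb Z^2$. The point $(m-1,n-1)$ is within bounded distance of the mean of the sum. By the local limit theorem [13, Section 7], the last probability is therefore of order $1/m$. Hence, for some $c>0$ and all large $n$,
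$$
\hat{\mathbb P}(E_n)\ge c\,n^{-2}. \tag{6}
$$

### 4.2 Proof of the convergence to the CRT

Let $\mathbf e$ be a standard Brownian excursion. The CRT $\mathscr C$ is the quotient of $[0,1]$ by the pseudometric
$$
d_{\mathbf e}(s,t)=\mathbf e(s)+\mathbf e(t)-2\min_{[s\wedge t,\,s\vee t]}\mathbf e,
$$
rooted at $0$ and equipped with the image of the Lebesgue measure.

We use the following result of Broutin and Marckert [4, Theorem 3]. Consider degree sequences of size $m\to\infty$ with maximal degree $o(\sqrt m)$. Suppose that their empirical distributions converge, together with their second moments, to a law with mean $1$ and variance $\sigma^2\in(0,\infty)$. Then the height process of a uniform plane tree with that degree sequence, rescaled by $m$ in time and by $\sqrt m$ in space, converges in distribution to $2\mathbf e/\sigma$ for the uniform topology.

**Theorem 4.1.** *Assume one of the following.*

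*(A) The setting is protracted, and $\varphi$ is positive and eventually constant.*

*(B) The setting is finite-range or protracted, and $\alpha$ is equal or sufficiently close to a critical value.*

*Then, with $C=\sigma\sqrt\nu/(2\tau)$,*
$$
\Big(\mathscr G_n,\ r,\ \tfrac{C}{\sqrt n}\,d_{\mathscr G_n},\ \tfrac1{|\mathscr G_n|}\lambda_{\mathscr G_n}\Big)\ \xrightarrow{\ d\ }\ \mathscr C
$$
*for the rooted Gromov–Hausdorff–Prokhorov topology. Moreover, $|\mathscr G_n|/n\to\hat{\mathbb E}[L]/\nu$ in probability and, with probability tending to $1$, every simple cycle of $\mathscr G_n$ has length $O(\log n)$.*

*Proof.* By Propositions 3.3 and 3.5, the model is tiltable. For a blob $v$, let $|v|$ be its depth in the tree of blobs and $T(v)$ its starting time. Under $\hat{\mathbb P}$, each of the following statements fails with probability $O(n^{-3})$.

1. For $Y$ equal to $N$, $L$, $M^2$ or $\mathbf 1_{\{M=l\}}$ with $l$ fixed, we have $\big|\sum_{i\le j}(Y_i-\hat{\mathbb E}[Y])\big|\le n^{2/3}$ for all $j\le2n/\nu$.
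2. For a suitable constant $C'$, we have $M_i+L_i\le C'\log n$ for all $i\le2n/\nu$.
3. Every blob with $|v|\le n^{2/3}$ satisfies $\big|T(v)-\tau|v|\big|\le n^{2/5}$.

The first follows from the inequalities of Doob and Rosenthal, since $Y$ has moments of all orders. The second follows from the exponential moments. For the third, note that $\hat{\mathbb E}[\sum_{i\le M}\delta_{t_i}]$ is a probability measure with mean $\tau$ and with exponential moments. Let $(S_j)$ be the random walk with this step distribution. By the branching property, the expected number of blobs of depth $j$ that violate the bound is $\mathbb P(|S_j-j\tau|>n^{2/5})$. For $j\le n^{2/3}$, this is smaller than any power of $n$.

By (6), the three statements hold with probability tending to $1$ given $E_n$. We work under this conditioning from now on. The first statement shows that the number of blobs is $m_n=n/\nu+O(n^{2/3})$, and it gives the limit of $|\mathscr G_n|/n$. A simple cycle lies within one blob, so the second statement bounds its length.

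The probability that the tree of blobs is a given plane tree and that $E_n$ holds depends only on the degree sequence of that tree. Given its degree sequence, the tree is therefore uniform. Statements 1 and 2 verify the hypotheses of Broutin and Marckert in probability. Writing $v_1,\dots,v_{m_n}$ for the blobs in depth-first order, we obtain
$$
\Big(m_n^{-1/2}\,\big|v_{\lceil sm_n\rceil\vee1}\big|\Big)_{s\in[0,1]}\ \xrightarrow{\ d\ }\ \frac2\sigma\,\mathbf e . \tag{7}
$$
In particular, with probability tending to $1$, statement 3 applies to every blob.

Let $x\in v_i$ and $y\in v_j$ with $i\le j$, and let $v$ be the last common ancestor of these two blobs. Every path from $x$ to $y$ meets $v$, and time is $1$-Lipschitz along paths. Conversely, both points are joined to the start of $v$ by paths along which time is monotone. Therefore
$$
\big|d_{\mathscr G_n}(x,y)-T(v_i)-T(v_j)+2T(v)\big|\le2\max_{l\le m_n}L_l .
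$$
Since $|v|$ differs from $\min_{i\le l\le j}|v_l|$ by at most $1$, statements 2 and 3 give, uniformly in $x$ and $y$,
$$
d_{\mathscr G_n}(x,y)=\tau\Big(|v_i|+|v_j|-2\min_{i\le l\le j}|v_l|\Big)+O(n^{2/5}). \tag{8}
$$

Divide $[0,1]$ into consecutive intervals of lengths $L_i/|\mathscr G_n|$, and let $i(s)$ be the index of the interval containing $s$. By statement 1, $i(s)/m_n-s\to0$ uniformly. Put the image of $s$ in $\mathscr C$ in correspondence with every point of $v_{i(s)}$. This correspondence matches the roots. It also carries a coupling of the two probability measures: choose $s$ uniformly, then choose a point of $v_{i(s)}$ according to length.

By Skorokhod's representation theorem, we may assume that the convergence (7) holds almost surely. By (8) and the continuity of $\mathbf e$, the distortion of our correspondence between $Cn^{-1/2}d_{\mathscr G_n}$ and $d_{\mathbf e}$ then tends to $0$ in probability. A correspondence with vanishing distortion that carries a coupling of the measures implies Gromov–Hausdorff–Prokhorov convergence [11, Proposition 6]. ∎

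### 4.3 Slowly decaying rates

The conclusion of Theorem 4.1 does not extend to all decreasing functions $\varphi$.

**Proposition 4.2.** *Let $p=\kappa=0$, and let $\varphi$ be nonincreasing with $\sqrt d\,\varphi(d)\to\infty$. For all $\alpha,\mu>0$, the height of $\mathscr G_n$ divided by $\sqrt n$ tends to infinity in probability.*

*Proof.* Here $N$ and $L$ refer to the whole process. A single lineage may mutate $n-1$ times and then die, so $\mathbb P(N=n-1)\ge e^{-cn}$ for some $c$.

For $\delta\in(0,1)$, the exponential martingale of the mutations gives
$$
\mathbb P(N=n-1,\ L\le\delta n)\le\delta^{n-1}e^{\mu n}.
$$
Fix $\delta$ small enough that this is $o(e^{-cn})$.

The numbers of splits and of mergers have compensators $L$ and $I=\int\sum_xJ_x\,dt$, respectively. There are never more mergers than splits. Multiplying their exponential martingales, with parameters $1$ and $-1$, therefore gives
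$$
\mathbb E\big[\exp\big((1-e^{-1})I-(e-1)L\big);\ \text{extinction}\big]\le1. \tag{9}
$$

Fix $a>0$, and suppose that $N=n-1$, that $L>\delta n$, and that the height is at most $a\sqrt n$. Any two lineages differ by fewer than $n$ colors. If $k_t$ is the number of lineages at time $t$, the Cauchy–Schwarz inequality gives
$$
I\ge\varphi(n)\int k_t(k_t-1)\,dt\ge\varphi(n)\Big(\frac{\delta\sqrt n}{a}-1\Big)L .
$$
The coefficient of $L$ tends to infinity. By (9), this event has probability $o(e^{-cn})$. Dividing by $\mathbb P(N=n-1)$ concludes the proof. ∎
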